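\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Operator Product States via Compressions]{Operator Product States via Compressions of Stinespring Dilations}
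\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Prodan showed that every shift-invariant state on the tensor power $\Aa^{\otimes\ZM}$ of a nuclear $C^\ast$-algebra is generated by a unital completely positive map on a canonical quotient operator system. Conversely, such a map on any operator system, together with an invariant state, generates a shift-invariant state. We give a short proof of this theorem. It rests on one compression of a Stinespring dilation, used three times, and it needs neither Archimedeanization nor the theories of quotients and maximal tensor products of operator systems. We also treat the accompanying criteria for ergodicity and for recovering the input data from the state. Two-dimensional examples show that the recovery criteria require a correction, which we provide.
\end{abstract}

\maketitle

\section{Introduction and Main Statements}

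Let $\Aa$ be a unital $C^\ast$-algebra and $\Aa_\ZM=\Aa^{\otimes\ZM}$ its spatial tensor power, with right shift $S$. Write $\Aa_\ZM=\Aa_L\otimes\Aa_R$, where $\Aa_L$ lives on the sites $j\leq0$ and $\Aa_R$ on the sites $j\geq1$. The theory of matrix product states on $\Aa_\ZM$ starts from a result of Fannes, Nachtergaele and Werner:

\begin{proposition}[\cite{FNW}]
For a shift-invariant state $\omega$, the functionals $\omega(x\,\cdot)$ on $\Aa_R$, $x\in\Aa_L$, span a finite dimensional space precisely when
\begin{equation}
\omega(a_1\otimes\cdots\otimes a_p)=\phi\big(\EM_{a_1}\cdots\EM_{a_p}e\big)
\end{equation}
for some operators $\EM_a$ on a finite dimensional space, linear in $a$, and some vector $e$ and functional $\phi$ fixed by $\EM_1$.
\end{proposition}

Prodan \cite{Prodan} removed the finiteness assumption while keeping track of positivity. He considers the entanglement kernel of a state and the corresponding reduced space,
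\begin{equation}
\Kk_\omega=\{b\in\Aa_R : \omega(xb)=0\ \ \forall\,x\in\Aa_L\},\qquad \Bb_\omega=\Aa_R/\Kk_\omega .
\end{equation}
Let $q:\Aa_R\to\Bb_\omega$ be the quotient map, and let a subscript $n$ on a map denote its entrywise action on $n\times n$ matrices. The reduced space is ordered by the cones
\begin{equation}\label{Eq:Cones}
\Cc_n=\big\{q_n(b) : \forall\,\epsilon>0\ \ \exists\,k\in M_n(\Kk_\omega),\ \ b+k+\epsilon1\in M_n(\Aa_R)^+\big\}.
\end{equation}

We abbreviate ``unital completely positive'' to u.c.p., and we write $\odot$ for the algebraic tensor product with its spatial matrix order. Relabeling the sites identifies $\Aa^{\otimes p}\otimes\Aa_R$ with $\Aa_R$. Thus $\alpha\otimes b$ is the product of $\alpha$, placed on the sites $1,\ldots,p$, with $S^p(b)$.

By \emph{input data} we mean an operator system $\Ss$ with unit $e$, a u.c.p.\ map $\EM:\Aa\odot\Ss\to\Ss$ and a state $\phi$ on $\Ss$. They determine maps $\EM^{(p)}:\Aa^{\odot p}\odot\Ss\to\Ss$ and $T:\Ss\to\Ss$ by
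\begin{equation}
\EM^{(1)}=\EM,\qquad \EM^{(p+1)}=\EM\circ(\id\otimes\EM^{(p)}),\qquad T(s)=\EM(1\otimes s).
\end{equation}
The main result of \cite{Prodan} (Theorem~3.36, Proposition~4.13, Theorem~5.1 and Corollary~5.3 there) is the following.

\begin{theorem}\label{Th:Main}
Let $\Aa$ be a unital nuclear $C^\ast$-algebra.
\begin{enumerate}[\rm i)]
\item {\rm (Reduction)} For every state $\omega$ on $\Aa_\ZM$, the space $\Kk_\omega$ is an order ideal and an intersection of kernels of states. The cones \eqref{Eq:Cones} and the unit $e=q(1)$ make $\Bb_\omega$ an operator system, $q$ is u.c.p., and $\omega|_{\Aa_R}=\bar\omega\circ q$ for a unique state $\bar\omega$ on $\Bb_\omega$.

\item {\rm (Factorization)} If $\omega$ is shift-invariant, then
\begin{equation}\label{Eq:E}
\EM_\omega\big(a\otimes q(b)\big)=q(a\otimes b),\qquad a\in\Aa,\ b\in\Aa_R,
\end{equation}
defines a u.c.p.\ map $\EM_\omega:\Aa\odot\Bb_\omega\to\Bb_\omega$.

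\item {\rm (Reconstruction)} For any input data $(\Ss,\EM,\phi)$, there is a unique u.c.p.\ map $Q$ from $\Aa_R$ to the completion $\overline\Ss$ such that
\begin{equation}\label{Eq:Q}
Q(\alpha)=\EM^{(p)}(\alpha\otimes e),\qquad\alpha\in\Aa^{\odot p},\ p\geq1.
\end{equation}
If $\phi\circ T=\phi$, the state $\phi\circ Q$ extends uniquely to a shift-invariant state on $\Aa_\ZM$. The data $(\Bb_\omega,\EM_\omega,\bar\omega)$ from {\rm ii)} satisfy this condition and give back $\omega$.
\end{enumerate}
\end{theorem}

The substance of the theorem lies in i) and ii). In \cite{Prodan}, the space $\Bb_\omega$ is first shown to be an abstract matrix ordered space. It is then turned into an operator system by the Archimedeanization and quotient theory of \cite{PT,PTT,KPTT2}. Complete positivity of $\EM_\omega$ is checked on the generators of the maximal tensor cones, and is carried over to the spatial cones by \cite[Cor.~6.8]{KPTT1}. Han's projectivity theorem \cite[Th.~3.4]{Han} can replace the check on generators, but it leaves the rest of this apparatus in place. Quotient operator systems also appear in the finite dimensional realization theories of \cite{MW,FGLRW,RS}.

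We work with Hilbert space operators from the start. We obtain $\Bb_\omega$ as the range of a u.c.p.\ map, so there are no axioms to verify. We obtain $\EM_\omega$ as a composition of two u.c.p.\ maps, so there are no tensor cones to examine. Both come from Proposition~\ref{Pro:Comp}, an elementary statement about u.c.p.\ maps on $\Qq\otimes\Aa_R$. The choice $\Qq=\Aa_L$ gives the kernel, $\Qq=M_n(\CM)$ gives the cones, and $\Qq=\Aa$ gives the map $\EM_\omega$.

The ingredients have a history. Compressing a dilation into a commutant is a classical device, going back to Arveson \cite{Arveson} and Lance \cite{Lance}. Van Luijk, Schwonnek, Stottmeister and Werner \cite{LSSW} apply compressions to bipartite states. For finitely correlated states, they obtain a matrix order in which the generating map is completely positive, and they leave open its relation to the quotient order. A single GNS compression does not produce the cones \eqref{Eq:Cones} (see Remark~\ref{Re:Single}). We therefore also compress the dilation of a universal map, whose definition is suggested by \cite[Props.~3.6 and 4.1]{KPTT2}. Our contribution is to combine these devices into a direct proof of i) and ii). For iii), we follow the iteration used in \cite{FNW,Prodan}.

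The work \cite{Prodan} also gives criteria for the reconstructed state to be ergodic and to reduce back to its input. They involve two conditions. The first is
\begin{equation}\label{Eq:Mix}
\lim_{r\to\infty}\|T^r(s)-\phi(s)e\|=0,\qquad\forall\,s\in\Ss.
\end{equation}
The second is that $\EM$ be \emph{full}: for each $s\neq0$, the elements $\EM^{(p)}(\alpha\otimes s)$, with $p\geq1$ and $\alpha\in\Aa^{\odot p}$, are dense in $\Ss$. We also introduce
\begin{equation}
\Nn=\big\{s\in\Ss : \phi\big(\EM^{(p)}(\alpha\otimes s)\big)=0\ \ \forall\,p\geq1,\ \alpha\in\Aa^{\odot p}\big\}.
\end{equation}

\begin{theorem}\label{Th:Criteria}
Let $(\Ss,\EM,\phi)$ be input data and, when $\phi\circ T=\phi$, let $\omega$ be the reconstructed state.
\begin{enumerate}[\rm i)]
\item If \eqref{Eq:Mix} holds, then $\phi\circ T=\phi$, the state $\omega$ is ergodic, and
\begin{equation}\label{Eq:Cluster}
\lim_{r\to\infty}\ \sup_{x\in\Aa_L,\,\|x\|\leq1}\big|\omega\big(xS^r(b)\big)-\omega(x)\omega(b)\big|=0,\qquad\forall\,b\in\Aa_R.
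\end{equation}

\item Suppose that $\phi\circ T=\phi$, that $\EM$ is full and that $Q$ takes values in $\Ss$. Then $\Kk_\omega=\Ker Q$, and $Q$ induces an injective u.c.p.\ map $\bar Q:\Bb_\omega\to\Ss$ with dense range, such that
\begin{equation}\label{Eq:Inter}
\bar Q\circ\EM_\omega=\EM\circ(\id\otimes\bar Q),\qquad\bar\omega=\phi\circ\bar Q.
\end{equation}
If $Q$ also has a completely positive right inverse, then $\bar Q$ is a complete order isomorphism.

\item Under \eqref{Eq:Mix}, the map $\EM$ is full if and only if $Q$ has dense range and $\Nn=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}{\rm Point i) is \cite[Th.~5.7 i), iii)]{Prodan}. Point ii) contains what the proof of \cite[Th.~5.4]{Prodan} establishes, namely the equality of the kernels and the intertwining relation. That proof also takes $Q$ to have values in $\Ss$, which is automatic when $\Ss$ is complete.

Two stronger statements are not proved here, because they are false. First, \cite[Th.~5.7 ii)]{Prodan} and the last sentence of \cite[Th.~5.4]{Prodan} assert that \eqref{Eq:Mix} alone gives fullness and recovery of the input. Example~\ref{Ex:Product} disproves this, and point iii) is the corrected form. Second, under fullness alone, ``reducing back'' cannot be read as an isomorphism of operator systems, by Example~\ref{Ex:Markov}.
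}$\Diamond$
\end{remark}

\section{Entanglement Kernels and Compressions}

This section lists the textbook facts we use and then proves the statement on which the reduction and the factorization depend.

\subsection{Background: Operator systems and spatial tensor products}

An operator system is a self-adjoint unital subspace of some $B(H)$, not necessarily closed, with the matrix order inherited from $B(H)$. By the Choi--Effros theorem \cite[Th.~13.1]{Paulsen}, this agrees with the abstract definition used in \cite{Prodan}. An order ideal is a self-adjoint subspace $\Kk$ such that $0\leq b\leq k\in\Kk$ implies $b\in\Kk$. For operator systems $\Ss\subseteq B(H)$ and $\Tt\subseteq B(K)$, the spatial order on $\Ss\odot\Tt$ is the one inherited from $B(H\otimes K)$. The following can be found in \cite[Chs.~2--4 and 12]{Paulsen}.
\begin{enumerate}[\ \rm B1)]
\item (Stinespring) A u.c.p.\ map from a unital $C^\ast$-algebra to $B(H)$ has the form $V^\ast\pi(\cdot)V$, with $\pi$ a unital representation and $V$ an isometry.
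\item A u.c.p.\ map between operator systems is contractive and extends to a u.c.p.\ map between their norm closures. We keep the same symbol for the extension.
\item The spatial order is associative and independent of the chosen representations, and tensor products of u.c.p.\ maps are u.c.p.\ for it.
\end{enumerate}

A $C^\ast$-algebra is nuclear if its algebraic tensor product with any $C^\ast$-algebra has only one $C^\ast$-norm. Matrix algebras are examples. We use nothing about nuclearity beyond this definition.

\begin{remark}{\rm In \cite{Prodan}, the symbol $\Aa\otimes\Ss$ denotes the algebraic tensor product with its unique operator system tensor structure. That structure is in particular the spatial one, so this object is our $\Aa\odot\Ss$.
}$\Diamond$
\end{remark}

\subsection{The compression}

An entanglement kernel can be attached to any u.c.p.\ map on a tensor product, and it is always the kernel of a u.c.p.\ map:

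\begin{proposition}\label{Pro:Comp}
Let $\Qq$ be a unital $C^\ast$-algebra and $\psi:\Qq\otimes\Aa_R\to B(H)$ a u.c.p.\ map. There are a Hilbert space $L$ and a u.c.p.\ map $\theta:\Aa_R\to B(L)$ with
\begin{equation}\label{Eq:Ker}
\Ker\theta=\{b\in\Aa_R : \psi(c\otimes b)=0\ \ \forall\,c\in\Qq\}.
\end{equation}
If $\Qq$ is nuclear, there is also a u.c.p.\ map $F:\Qq\odot\theta(\Aa_R)\to B(H)$ with
\begin{equation}\label{Eq:F}
F\big(c\otimes\theta(b)\big)=\psi(c\otimes b).
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi=V^\ast\pi(\cdot)V$ and let $P$ be the projection onto the closed span $L$ of $\pi(\Qq\otimes1)VH$. Then $PV=V$ and $P$ commutes with $\pi(\Qq\otimes1)$. Hence
\begin{equation}
\rho(c)=\pi(c\otimes1)|_L,\qquad\theta(b)=P\pi(1\otimes b)|_L
\end{equation}
define a representation and a u.c.p.\ map with commuting ranges. For $c,c'\in\Qq$ and $\xi,\eta\in H$,
\begin{equation}\label{Eq:Elements}
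\big\langle\rho(c)V\xi,\,\theta(b)\rho(c')V\eta\big\rangle=\big\langle\xi,\,\psi(c^\ast c'\otimes b)\eta\big\rangle,
\end{equation}
which proves \eqref{Eq:Ker}.

Next, $\mu(c\otimes t)=\rho(c)t$ defines a unital $\ast$-homomorphism on $\Qq\odot\rho(\Qq)'$. If $\Qq$ is nuclear, the $C^\ast$-norm $\max\{\|z\|,\|\mu(z)\|\}$ equals the spatial norm $\|z\|$, so $\mu$ extends to a representation of $\Qq\otimes\rho(\Qq)'$. Take $F=V^\ast\mu(\cdot)V$, restricted to $\Qq\odot\theta(\Aa_R)$. Then \eqref{Eq:F} follows from \eqref{Eq:Elements}.
\end{proof}

\section{Reduction Process}

Here we prove Theorem~\ref{Th:Main} i). Fix a state $\omega$ on $\Aa_\ZM$. We call a u.c.p.\ map from $\Aa_R$ to some $B(L)$ \emph{admissible} if it vanishes on $\Kk_\omega$. For example, $\omega|_{\Aa_R}$ is admissible.

\subsection{The reduced space as a range}

\begin{proposition}\label{Pro:Univ}
There is a u.c.p.\ map $\Theta:\Aa_R\to B(H)$ with $\Ker\Theta=\Kk_\omega$, such that each admissible $\theta$ equals $\bar\theta\circ\Theta$ for a unique u.c.p.\ map $\bar\theta$ on $\Theta(\Aa_R)$.
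\end{proposition}

\begin{proof}
For every $n$ and every $b\in M_n(\Aa_R)$, choose an admissible $\theta$ with $\theta_n(b)\not\geq0$, if there is one. Let $\Theta$ be the direct sum of the chosen maps. It is admissible and, by construction,
\begin{equation}
\Theta_n(b)\geq0\quad\Longrightarrow\quad\theta_n(b)\geq0\ \text{ for all admissible }\theta.
\end{equation}
Applied to $\pm b$, this gives $\Ker\Theta\subseteq\Ker\theta$. So $\bar\theta:\Theta(b)\mapsto\theta(b)$ is well defined, and it is u.c.p.\ by the same implication. Proposition~\ref{Pro:Comp}, with $\Qq=\Aa_L$ and $\psi=\omega$, gives an admissible $\theta$ whose kernel is exactly $\Kk_\omega$. Hence $\Ker\Theta=\Kk_\omega$.
\end{proof}

Being the kernel of a positive map, $\Kk_\omega$ is an order ideal. It is the intersection of the kernels of the states $\langle\xi,\Theta(\cdot)\xi\rangle$, $\|\xi\|=1$. From now on, we identify $\Bb_\omega$ with the operator system $\Theta(\Aa_R)\subseteq B(H)$, and $q$ with the u.c.p.\ map $\Theta$. The state $\bar\omega$ is obtained by taking $\theta=\omega|_{\Aa_R}$.

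\subsection{The positive cones}

It remains to check that this concrete order is the one in the statement.

\begin{proposition}
$M_n(\Bb_\omega)^+=\Cc_n$ for all $n\geq1$.
\end{proposition}

\begin{proof}
If $b+k+\epsilon1\geq0$ with $k\in M_n(\Kk_\omega)$, then $q_n(b)+\epsilon1\geq0$. Letting $\epsilon\to0$ gives $\Cc_n\subseteq M_n(\Bb_\omega)^+$.

Conversely, let $q_n(b)\geq0$. Replacing $b$ by its real part, we may assume $b=b^\ast$. Suppose that, for some $\epsilon>0$, the element $b+\epsilon1$ lies outside the convex cone
\begin{equation}
\Ww=M_n(\Aa_R)^++\{k\in M_n(\Kk_\omega):k=k^\ast\}.
\end{equation}
The unit is an interior point of $\Ww$ in the self-adjoint part of $M_n(\Aa_R)$. The Hahn--Banach theorem therefore gives a hermitian functional $f$ with $f(1)=1$, $f\geq0$ on $\Ww$ and $f(b+\epsilon1)\leq0$. Thus $f$ is a state that vanishes on $M_n(\Kk_\omega)$, and $f(b)\leq-\epsilon$. Apply Proposition~\ref{Pro:Comp} with $\Qq=M_n(\CM)$ and $\psi=f$. The resulting $\theta$ is admissible by \eqref{Eq:Ker}, so $\theta_n(b)\geq0$. Then $f(b)=F(\theta_n(b))\geq0$, a contradiction.
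\end{proof}

\section{Factorization Process}

The generating map is obtained by applying the compression to $q$ itself.

\begin{proof}[Proof of Theorem~\ref{Th:Main} {\rm ii)}]
Let $k\in\Kk_\omega$ and $a\in\Aa$, and write $a_0$ for $a$ placed at site $0$. For $x\in\Aa_L$, shift invariance gives
\begin{equation}
\omega\big(x\,(a\otimes k)\big)=\omega\big(S^{-1}(x)\,a_0\,k\big)=0,
\end{equation}
since $S^{-1}(x)a_0\in\Aa_L$. Thus $q(a\otimes k)=0$.

Now apply Proposition~\ref{Pro:Comp} with $\Qq=\Aa$ and $\psi=q:\Aa\otimes\Aa_R\to B(H)$. By \eqref{Eq:Ker} and the previous paragraph, the resulting $\theta$ is admissible, so $\theta=\bar\theta\circ q$ with $\bar\theta$ u.c.p. The composition
\begin{equation}
\EM_\omega=F\circ(\id\otimes\bar\theta):\Aa\odot\Bb_\omega\to B(H)
\end{equation}
is u.c.p.\ by B3. It satisfies \eqref{Eq:E} by \eqref{Eq:F}, and so it takes values in $\Bb_\omega$.
\end{proof}

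\begin{remark}{\rm This is the only place where the nuclearity of $\Aa$ is used. Separability of $\Aa$, a standing assumption in \cite{Prodan}, is never needed.
}$\Diamond$
\end{remark}

\section{Reconstruction Process}

We now start from input data $(\Ss,\EM,\phi)$. We complete the proof of Theorem~\ref{Th:Main}, derive Theorem~\ref{Th:Criteria}, and give the two examples announced in the introduction.

\subsection{Reconstruction algorithm}

\begin{proof}[Proof of Theorem~\ref{Th:Main} {\rm iii)}]
The maps $\EM^{(p)}$ are u.c.p.\ by B3 and induction. Their definition gives
\begin{equation}\label{Eq:Markov}
\EM^{(m+p)}(\beta\otimes\alpha\otimes s)=\EM^{(m)}\big(\beta\otimes\EM^{(p)}(\alpha\otimes s)\big),\qquad\beta\in\Aa^{\odot m},\ \alpha\in\Aa^{\odot p}.
\end{equation}
Since $\EM(1\otimes e)=e$, formula \eqref{Eq:Q} assigns the same value to $\alpha$ and $\alpha\otimes1$. It therefore defines a u.c.p.\ map on the dense subalgebra $\bigcup_p\Aa^{\odot p}$ of $\Aa_R$, and B2 extends this map to $Q$. By \eqref{Eq:Markov} and continuity,
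\begin{equation}\label{Eq:Rec}
Q(\alpha\otimes b)=\EM^{(p)}\big(\alpha\otimes Q(b)\big),\qquad\alpha\in\Aa^{\odot p},\ b\in\Aa_R.
\end{equation}
In particular, $Q\circ S=T\circ Q$ on $\Aa_R$.

Suppose $\phi\circ T=\phi$. For a local observable $y\in\Aa_\ZM$, the number $\phi(Q(S^m(y)))$ is defined for all large $m$ and does not depend on $m$. These numbers define, by continuity, a shift-invariant state extending $\phi\circ Q$. Any such extension must take these values.

For the data $(\Bb_\omega,\EM_\omega,\bar\omega)$, iterating \eqref{Eq:E} gives $Q=q$. Hence $\bar\omega\circ Q=\omega|_{\Aa_R}$ and $\bar\omega(T(q(b)))=\omega(S(b))=\bar\omega(q(b))$. By uniqueness, the extension is $\omega$.
\end{proof}

\subsection{Ergodicity and recovery of the input}

Assume $\phi\circ T=\phi$. For $\alpha\in\Aa^{\odot p}$ and $x=S^{-p}(\alpha)\in\Aa_L$, shift invariance and \eqref{Eq:Rec} give
\begin{equation}\label{Eq:Cut}
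\omega(xb)=\phi\big(\EM^{(p)}(\alpha\otimes Q(b))\big),\qquad b\in\Aa_R.
\end{equation}
Such elements $x$ are dense in $\Aa_L$, and $\phi\circ\EM^{(p)}$ is contractive. Therefore
\begin{equation}\label{Eq:Bound}
|\omega(xb)|\leq\|x\|\,\|Q(b)\|,\qquad x\in\Aa_L,\ b\in\Aa_R.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:Criteria}]
i) Comparing \eqref{Eq:Mix} for $s$ and for $T(s)$ gives $\phi\circ T=\phi$. Since $T$ is contractive, \eqref{Eq:Mix} extends to $\overline\Ss$. By \eqref{Eq:Bound}, applied to $S^r(b)-\omega(b)1$, the supremum in \eqref{Eq:Cluster} is at most $\|T^r(Q(b))-\phi(Q(b))e\|$, which tends to zero.

Ergodicity, that is, extremality among shift-invariant states, follows by a standard argument (cf.\ \cite[Sec.~4.3]{BR}). By \eqref{Eq:Cluster} and shift invariance, $\omega(zS^r(y))\to\omega(z)\omega(y)$ for all local $y,z$. In the GNS representation $(\pi,\Omega)$ of $\omega$, this means that $\pi(S^r(y))\Omega\to\omega(y)\Omega$ weakly. Let $\omega'$ be a shift-invariant state with $\omega'\leq\lambda\omega$ for some $\lambda>0$. Since $|\omega'(y)|^2\leq\lambda\,\omega(y^\ast y)$, we have $\omega'=\langle\xi,\pi(\cdot)\Omega\rangle$ for some vector $\xi$. Then
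\begin{equation}
\omega'(y)=\omega'(S^r(y))\to\omega(y)\langle\xi,\Omega\rangle=\omega(y)
\end{equation}
for all local $y$, so $\omega'=\omega$.

ii) Fullness at $s=e$ says that $Q$ has dense range. Fullness also gives $\Nn=\{0\}$, for otherwise the state $\phi$ would vanish on a dense set. Now \eqref{Eq:Cut} shows that $Q(\Kk_\omega)\subseteq\Nn$, and \eqref{Eq:Bound} shows that $\Ker Q\subseteq\Kk_\omega$. Hence $\Kk_\omega=\Ker Q$, and Proposition~\ref{Pro:Univ} gives an injective u.c.p.\ map $\bar Q$ with $Q=\bar Q\circ q$. The relations \eqref{Eq:Inter} restate \eqref{Eq:Rec} for $p=1$ and the definition of $\omega$. If $\kappa$ is a completely positive right inverse of $Q$, then $q\circ\kappa$ is a completely positive inverse of $\bar Q$.

iii) Necessity was shown in the first two sentences of ii), which use only fullness. Conversely, let $s\neq0$. Since $s\notin\Nn$, there is an element $s'=\EM^{(p)}(\alpha\otimes s)$ with $\phi(s')=1$. For $\beta\in\Aa^{\odot m}$, equations \eqref{Eq:Markov} and \eqref{Eq:Mix} give
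\begin{equation}
\EM^{(m+r+p)}(\beta\otimes1^{\otimes r}\otimes\alpha\otimes s)=\EM^{(m)}\big(\beta\otimes T^r(s')\big)\to Q(\beta)
\end{equation}
as $r\to\infty$. The elements $Q(\beta)$ are dense in $\Ss$, so $\EM$ is full.
\end{proof}

The two conditions in iii) are the familiar reachability and observability conditions of linear realization theory.

\subsection{Examples of reconstructed states}

In both examples $\Aa=\Ss=\CM^2$, with pointwise operations, and $\phi(s)=\frac12(s_1+s_2)$.

\begin{example}\label{Ex:Product}{\rm Let $\EM(a\otimes s)=\phi(a)\phi(s)e$. Then $T(s)=\phi(s)e$, so \eqref{Eq:Mix} holds. All the maps $\EM^{(p)}$ take values in $\CM e$, so $\EM$ is not full. The reconstructed state is the product state $\phi^{\otimes\ZM}$. Its reduced space is one dimensional, whereas $\Ss$ is two dimensional. Thus \eqref{Eq:Mix} implies neither fullness nor recovery of the input.
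}$\Diamond$
\end{example}

\begin{example}\label{Ex:Markov}{\rm Consider the Markov chain given by
\begin{equation}
\EM(a\otimes s)=M(as),\qquad M=\frac13\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\end{equation}
The map $\EM$ is unital and positive on a commutative algebra, hence u.c.p. Here $T=M$ is symmetric with eigenvalues $1$ and $\frac13$, and $Me=e$, so \eqref{Eq:Mix} holds. The map $Q$ is onto because $Q(a)=Ma$ for $a\in\Aa$, and $\Nn=\{0\}$ because $\phi(\EM(a\otimes s))=\phi(as)$. By Theorem~\ref{Th:Criteria}, $\EM$ is full and $\Kk_\omega=\Ker Q$.

Nevertheless, the reduced data are not order isomorphic to the input. The functional $\ell(s)=2s_2-s_1$ satisfies $\ell(Ms)=s_2$, so $\ell\circ\EM$ is a state. Hence all the $\ell\circ\EM^{(p)}$ are states, and $\ell\circ Q$ is an admissible state on $\Aa_R$. For $a=(2,-1)$, placed at site $1$, we have $Q(a)=(1,0)$ and $\ell(Q(a))=-1$. So $q(a)$ is not positive. However, every unital linear map $J:\Bb_\omega\to\Ss$ intertwining $\EM_\omega$ and $\EM$ satisfies
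\begin{equation}
J(q(a))=J\big(\EM_\omega(a\otimes e)\big)=\EM(a\otimes e)=(1,0)\geq0.
\end{equation}
No such $J$ is an order isomorphism.
}$\Diamond$
\end{example}

\begin{remark}\label{Re:Single}{\rm The last example also explains the direct sum in Proposition~\ref{Pro:Univ}. Let $\rho$ and $\theta$ be obtained from $\psi=\omega$ in Proposition~\ref{Pro:Comp}. Since $\EM(c\otimes s)=\EM(cs\otimes e)$, equations \eqref{Eq:Cut} and \eqref{Eq:Elements} show that $\theta(b)$ is the image under $\rho$ of $Q(b)$, placed at site $0$. For $a=(2,-1)$, the operator $\theta(a)$ is therefore positive, although $q(a)$ is not. The GNS compression has the right kernel, but its range can have a strictly larger positive cone than $\Bb_\omega$.
}$\Diamond$
\end{remark}

\end{document}
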